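\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\C}{\mathcal C}

\begin{document}
\title{The Eternal Game Chromatic Number of Random Graphs of Even Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dvo\v{r}\'ak, Herrman and van Hintum proved that with high probability $\chi_g^\infty(G_{n,p})=(1+o(1))pn/2$ for constant $p$, provided that $n$ is odd or $1/p$ is an integer. They conjectured that in all other cases the true value is smaller by a constant factor. We disprove this conjecture: for every large integer $r$, the formula holds for even $n$ on an open interval of values of $p$ around $1/r$. We also prove the formula, for both parities, whenever $p\to0$ and $pn/\log n\to\infty$.
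\end{abstract}
\maketitle

\section{Introduction}

In the \emph{vertex colouring game} of Brams and Bodlaender \cite{bod}, Alice and Bob alternately extend a proper partial colouring of a graph, and Alice tries to complete it. On dense random graphs she needs of order $n/\log n$ colours, by Bohman, Frieze and Sudakov \cite{bfs}. Keusch and Steger \cite{ks} found the constant.

Klostermeyer and Mendoza \cite{km} introduced the \emph{eternal} version. It is played with $k$ colours, in rounds, and Alice starts. On each turn a player chooses a vertex not yet played in the current round, and gives it a new colour that keeps the colouring proper. Bob wins if a chosen vertex has no legal colour, and Alice wins if this never happens. The least $k$ for which Alice wins is $\chi_g^\infty(G)$. The following theorem and conjecture are due to Dvo\v{r}\'ak, Herrman and van Hintum \cite{dhh}.

\begin{thm}[\cite{dhh}]\label{old}
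For fixed $p\in(0,1)$, with high probability $\chi_g^\infty(G_{n,p})\le(1+o(1))pn/2$. Equality holds if $n$ is odd or $1/p$ is an integer.
\end{thm}

\begin{conjecture}[\cite{dhh}]\label{conj}
If $1/p$ is not an integer, there is $\epsilon>0$ such that for even $n$, with high probability $\chi_g^\infty(G_{n,p})\le(1-\epsilon)pn/2$.
\end{conjecture}

We know of no later work on this problem. We prove two results.

\begin{thm}\label{main}
For every sufficiently large integer $r$ there is an open interval $J_r\ni1/r$ such that for each fixed $p\in J_r$ and either parity of $n$, with high probability
$$\chi_g^\infty(G_{n,p})=(1+o(1))\frac{pn}{2}.$$
In particular, Conjecture \ref{conj} is false.
\end{thm}

\begin{thm}\label{sparse}
The same formula holds with high probability, for either parity of $n$, whenever $p\to0$ and $pn/\log n\to\infty$.
\end{thm}

We do not determine the value for even $n$ and every fixed $p$. In particular, the case $p>1/2$ remains open, and the intervals $J_r$ that we obtain are very short.

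Call a vertex \emph{full} if its closed neighbourhood contains every colour. For odd $n$, one full vertex at the end of round one wins for Bob. For even $n$, Alice moves first in round two and can remove a colour. In \cite{dhh}, Bob arranges that no single move saves her. We instead let him put the colour back, as he does on stars in \cite{km}. Alice can try to prevent this in round one, by building a colour class that dominates all the vertices where he could do so. Most of our work shows that she cannot. From \cite{dhh} we take the division into cells, the distribution of colours according to partitions, and the idea of dealing early with frequent colours and blocking sets.

Section 2 reduces Theorem \ref{main} to a statement about the end of round one. Section 3 gives Bob's strategy for a single colour, Section 4 shows that it works, and Section 5 combines the colours. Section 6 proves Theorem \ref{sparse}. Routine facts about $G_{n,p}$ are proved in Appendix A.

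We write $q=1-p$, $V$ for the vertex set, $N(v)$ and $N[v]$ for open and closed neighbourhoods, and \emph{whp} for `with high probability'. A vertex \emph{misses} a set if it is not in the set and has no neighbour in it. Our strategies are randomised. This is harmless, since a strategy that succeeds with positive probability against every opponent in a finite game yields one that always succeeds.

\section{Lower bound for even $n$}

By Theorem \ref{old}, it suffices to prove the following.

\begin{prop}\label{lower}
For every large $r$ there is an open interval $J_r\ni1/r$ such that for all $p\in J_r$ and $\epsilon\in(0,1/10)$, whp Bob wins for every $k\le(1-\epsilon)pn/2$.
\end{prop}

Fix a set $X$ of $m$ vertices, where $m$ is a constant. For $I\subset X$, define the \emph{cell} $V_I=\{v\notin X:N(v)\cap X=I\}$, and let $\mu_I=p^{|I|}q^{m-|I|}$. Put $R=V_\emptyset$, $g_0=\lceil\log\log\log n\rceil$ and $g=(2m+2)g_0$. Given $x\in X$, call the vertices outside $X\cup N(x)$ \emph{outer}, and let $S_c$ be the set of outer vertices of colour $c$. Sections 3--5 prove the next statement.

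\begin{prop}\label{finish}
There is $p_0>0$ such that for every compact interval $J\subset(0,p_0]$ there are $\gamma\in(0,1/10)$ and arbitrarily small $\delta_0>0$ for which the following holds whp, provided $p\in J$ and $q^m<\delta_0/2$. Let $x\in X$. To every $W\subset N(x)\setminus X$ with $|W|\ge pn/3$ one can assign $o(n)$ \emph{forbidden} outer vertices and $o(n)$ \emph{forbidden} colours with this property. Suppose that Alice is to move in round one, that $\C$ is a set of colours that are not forbidden, and that
\begin{enumerate}[label=(\alph*)]
\item all forbidden vertices are played, and for $c\in\C$ the set $S_c$ has at most $g$ vertices, none forbidden;
\item only $O(n^\gamma)$ unplayed vertices lie outside $R$;
\item every unplayed vertex has more legal colours than there are unplayed vertices.
\end{enumerate}
Then Bob can ensure that at the end of the round the sets $W_c=\{w\in W:w\text{ misses }S_c\}$ satisfy $|\bigcup_{c\in\C'}W_c|\ge|\C'|$ for all $\C'\subset\C$ with $|\C'|\le n/\sqrt{\log n}$.
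\end{prop}

\begin{lemma}\label{pack}
Fix $m$ and $r\ge3$. If $p$ is close enough to $1/r$, there are weights $\varphi(\pi)\ge0$ on the partitions $\pi$ of $X$ with $\sum_{\pi\ni I}\varphi(\pi)=\mu_I$ for all nonempty $I\subset X$.
\end{lemma}

\begin{proof}
For $p=1/r$, let $r\varphi(\pi)$ be the probability that a uniformly random map $X\to[r]$ has $\pi$ as its set of nonempty fibres. These weights work, and they are positive on partitions with at most three parts.

For every $p$, the vector $(\mu_I)$ lies in the space of vectors $(y_I)_{I\neq\emptyset}$ for which $\sum_{I\ni x}y_I$ does not depend on $x$. The incidence vectors of partitions with at most three parts span this space. Indeed, their span contains $e_X$, and also $e_I+e_{I'}-e_{I\cup I'}$ for all disjoint $I,I'$. So a small change of $p$ is absorbed by a small change of positive weights.
\end{proof}

Summing over the sets $I$ containing a fixed $x$ gives $\sum_\pi\varphi(\pi)=p$. By Appendix A, the following hold whp.
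\begin{enumerate}[label=(\roman*)]
\item $|V_I|=(\mu_I+o(1))n$, and every set of at most $g$ vertices outside $X$ is missed by at least $n^{0.9}$ vertices of each cell.
\item If $Y\subset V\setminus X$ and $|Y|\ge n^\gamma$, there are no $n^{\gamma/10}$ disjoint sets of at most $g$ vertices outside $X$, each missed by fewer than $n^{\gamma/2}$ vertices of $Y$.
\item In any partial colouring with $k\ge pn/3$ colours, all but $O(\log^2n)$ uncoloured vertices have at least $c_1n$ legal colours that are used at most $6/p$ times. Here $c_1=pq^{6/p}/20$.
\item For $x\in X$ and any $\sqrt n$ disjoint sets of at most $2\sqrt{\log n}$ outer vertices, all but $o(n)$ vertices of $N(x)$ miss at least one of the sets.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{lower}]
Apply Proposition \ref{finish} to $J=[1/(2r),2/r]$, with $\delta_0<c_1/5$ on $J$. Choose $m$ with $q^m<\delta_0/2$ on $J$, and then $J_r\subset J$ by Lemma \ref{pack}. We may assume that every unplayed vertex has a legal colour on Bob's turns, as otherwise he wins.

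Suppose first that $k\ge pn/3$. Assign a partition to each colour, using $\pi$ at most $(1-\epsilon)\varphi(\pi)n/2+1$ times. The \emph{list} of a cell $V_I$ consists of the colours whose partition contains $I$. It has at most $(1-\epsilon)\mu_In/2+O(1)$ colours.

The \emph{targets} are the cells $V_I$ with $I\ne\emptyset$ and the sets $N(x)\setminus X$. A target is \emph{active} while it has at least $n^\gamma$ unplayed vertices, and $x$ is \emph{alive} while $N(x)\setminus X$ is active. Bob \emph{places} a colour in a target by using it on a vertex there. A colour $c$ is \emph{secured} if for every alive $x$, either $x$ has colour $c$ or $c$ has been placed twice in $N(x)$. Securing takes at most $2m$ placements, which we call \emph{steps}. To \emph{neutralise} a vertex is to colour it, if it is unplayed, and then secure its colour. A \emph{trigger} is a move by which Alice's number of uses of an unsecured colour reaches a multiple of $g_0$. Bob \emph{answers} it with one step for that colour.

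A set of at most $g$ vertices outside $X$ is \emph{dangerous} if, for some active target, fewer than $n^{\gamma/2}$ unplayed vertices of the target miss it. Bob keeps an \emph{urgent queue} of vertices to neutralise, which starts as $X$. At each turn he appends a maximal family of disjoint dangerous sets avoiding all vertices queued before. He also keeps a \emph{routine queue}, initially empty. He follows the first rule that applies.
\begin{enumerate}
\item Answer a trigger if an earlier trigger for that colour went unanswered.
\item Work on the first item of the urgent queue.
\item Answer a trigger.
\item Work on the first item of the routine queue.
\item Place an unsecured colour from some list in its cell, if it has not been placed there. If possible, use the cell of Alice's last move.
\item Play any vertex, with a legal colour used at most $6/p$ times.
\end{enumerate}
A list is \emph{complete} once rule (5) no longer applies to it. Rule (6) can be followed by (iii). Only colours used in steps or under rule (5) count as placed.

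\begin{claim}
While some vertex is alive, every unsecured colour is used at most $g$ times and every required placement is possible. Each list is completed while its cell has at least $\epsilon\mu_In/2$ unplayed vertices.
\end{claim}

\begin{proof}
Each colour has at most one unanswered trigger. So Alice uses an unsecured colour at most $(2m+1)g_0$ times, and Bob uses it $O(1)$ times.

Apply (ii) to each target at the last time it is active. This shows that $O(n^{\gamma/10})$ dangerous sets are ever queued. Rule (1) is used at most $2m$ times for each use of rule (2), so these two rules take at most $n^{\gamma/5}$ turns in total.

The set $X$ is neutralised in the first $O(1)$ moves. During them Bob can make placements for $x$ in $V_{\{x\}}$, by (i). Afterwards no unsecured colour appears on $X$. Suppose that later the class of an unsecured colour is missed by no unplayed vertex of an active target. By (i), this vertex set was not dangerous at the start. It was dangerous $n^{\gamma/2}/2$ moves ago, and so it then met the urgent queue. One of its vertices has since been neutralised, a contradiction.

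There are at most $n/g_0$ triggers, and the routine queue will receive $o(n)$ items. So rules (1)--(4) are used $o(n)$ times. While its list is incomplete, $V_I$ therefore has at most $(1-\epsilon)\mu_In+o(n)$ played vertices.
\end{proof}

Fix $\epsilon'>0$ below $c_1/5$, $\epsilon p/4$ and every $\epsilon\mu_I/4$. Let $\tau_1$ be Bob's first turn with at most $\epsilon'n$ unplayed vertices outside $R$. All lists are complete by then. For $x\in X$, let $W^x$ consist of the vertices of $N(x)\setminus X$ played by time $\tau_1$, other than placements. There are at most $k+o(n)$ placements in $N(x)$, so $|W^x|\ge k+\epsilon pn/2$.

Bob now fills the routine queue. For every $x$, he neutralises the vertices and secures the colours forbidden for $W^x$. He also neutralises the unplayed vertices that have fewer than $c_1n$ legal colours at time $\tau_1$. This takes $o(n)$ moves, so it finishes while some vertex is alive.

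At his first turn with no alive vertex, Bob uses rule (6), and selects an $x$ that was alive on his previous turn. Let $W=W^x$. Let $\C$ consist of the colours that are not on $x$ and have not been placed twice in $N(x)$. Each has been placed there exactly once. Conditions (a) and (b) hold. So does (c), because fewer than $2c_1n/5$ vertices were unplayed at time $\tau_1$.

Bob finishes the round using Proposition \ref{finish}. If $\C'\subset\C$ has more than $n/\sqrt{\log n}$ colours, then at least $\sqrt n$ of them have $|S_c|\le2\sqrt{\log n}$. By (iv), $|\bigcup_{\C'}W_c|\ge|W|-o(n)\ge k$. Hall's theorem now gives distinct vertices $w_c\in W_c$ for $c\in\C$.

In round two, $x$ is full. Unless Alice removes a colour from $N[x]$, Bob chooses $x$ and wins. So she must recolour the placed vertex of some $c\in\C$, and Bob replies by recolouring $w_c$ with $c$. Inductively, every colour is carried by $x$, by a placed vertex not yet recoloured, or by a vertex that Bob has played in this round. Hence Alice can never usefully play in $W$, and Bob's replies remove no colour. They are legal, since $c$ is absent from $N[x]$ and $S_c$ is unchanged. Each colour can be removed only once, so Bob wins within $2k+2<n$ moves.

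Finally, suppose that $k<pn/3$. Take $X=\{x,y\}$, and give both $V_{\{x\}}$ and $V_{\{y\}}$ the list of all colours. Bob completes these lists as above, which never requires rule (6). Then $x$ and $y$ are full, and no single recolouring changes this for both. He wins on his first turn of round two.
\end{proof}

\section{The game for one colour}

We begin the proof of Proposition \ref{finish}, conditioning on the edges meeting $X$, so that $|R|\le\delta_0n$. Let $\eta=10^{-3}$ and $K=\lceil C_0/p\rceil$, where $C_0$ is a large absolute constant. Choose $\delta=\delta(p)\le10^{-6}$ so that for large $j$,
\begin{equation}\label{delta}
\sum_{i\le\delta j}\binom{3j}{i}q^{-i}\le q^{-j/10^6}.
\end{equation}
Then choose $\Lambda,\Lambda',t,C_1,C_2,C_3,M,1/\delta_0$ in this order, each large in terms of $p$ and its predecessors. Take $\gamma\le\delta/(100\log(1/q))$. All these choices can be made uniformly on $J$. Put
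$$\ell_0=\lceil\log_{1/q}(\delta_0n)\rceil,\qquad\ell_1=\lfloor\ell_0/10\rfloor,\qquad s(j)=\tfrac1{100}\log_{1/q}j.$$

Give each colour $2\ell_0$ \emph{imaginary} vertices, each joined to each vertex of $V\setminus X$ independently with probability $p$. They are only a bookkeeping device. The \emph{level} of a set $S$ is $\ell=\ell_0-|S|$. Thus $|R|q^{|S|}\le q^{-\ell}$ and $nq^{|S|}\le q^{-\ell}/\delta_0$. Whp we also have:
\begin{enumerate}[label=(\roman*),start=5]
\item Every set $S$ of at most $\ell_0$ outer or imaginary vertices is missed by at most $2nq^{|S|}+\log^3n$ vertices of $V\setminus X$.
\end{enumerate}

Fix $c\in\C$. Write $S=S_c$, and let $A$ be the set of unplayed outer vertices where $c$ is legal. When Alice uses $c$ on an outer vertex, Bob has a turn in the game for $c$. He may \emph{play} a vertex of $A$, colouring it $c$. He may instead \emph{delete} a vertex, giving it a colour not used since the position in Proposition \ref{finish}. By (c), such a colour is always legal. To \emph{pass} is to delete an arbitrary vertex, and Bob passes after all other moves of Alice.

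Moves belonging to other colours can add one vertex to $S$ before the game for $c$ begins. Otherwise they only shrink $A$. So we study one colour, starting with $|S|\le g+1$, against an opponent who may shrink $A$ at will and may end the round at any time.

\subsection{Threats}

By shrinking $A$, Alice may leave just an independent set of about $2\ell$ vertices, and she can then play half of it. Bob must keep such sets from being any larger.

\begin{definition}
A \emph{$j$-threat} is a set $Z$ with $|Z|\le\lceil2.01j\rceil$ and $\Delta(G[Z])\le\delta j$ such that either $|Z|=\lceil2.01j\rceil$, or some $Z'\subset Z$ induces a graph of maximum degree at most $2$, with at least $j/20$ components of order at most $2$, and
$$|Z'|+0.8|Z\setminus Z'|\ge2j-s(j).$$
A \emph{chain} is a sequence of $j$-threats $Z_i$, each having at least $j^2/1000$ non-edges that lie inside no earlier one. Its \emph{length} is $\sum(1+a_i)$, where $a_i=|Z_i\cap\bigcup_{h<i}Z_h|$. A \emph{$j$-obstruction} is either
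\begin{itemize}
\item a chain whose length first reaches $C_1j$ at its last term, or
\item two disjoint sets $P,Q$ of sizes $\lceil1.5j\rceil$ and $\lceil C_1j\rceil$, such that each vertex of $Q$ has fewer than $\delta j$ neighbours in $P$.
\end{itemize}
\end{definition}

A \emph{first moment count with vertex factor $\mu$} is a sum over isomorphism types of a structure. A type with $v$ vertices and $e$ prescribed non-edges contributes $\mu^vq^e$, divided by its number of automorphisms. We prove the next lemma in Appendix A.

\begin{lemma}\label{count}
For large $j$ and $\mu\le q^{-j}j^{1/1000}$, the count of $j$-threats is at most $q^j$, and the count of $j$-obstructions is at most $q^{\Lambda'j^2}$.
\end{lemma}

Hence whp no set of outer vertices is an $\ell_0$-threat. Also, by a union bound over $S$, whp no set $S$ of level $j\ge\eta^2\ell_1$ is missed by all the vertices of an outer $j$-obstruction.

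\begin{lemma}\label{window}
Suppose that $A$ contains no $j$-obstruction. As long as $|A|\ge C_2j$:
\begin{enumerate}[label=(\alph*)]
\item for each $Y\subset A$ with $|Y|\ge2j$, some vertex of $A$ has at least $\delta|Y|/8$ neighbours in $Y$;
\item Bob can remove all $j$-threats from $A$ in at most $s(j)/100$ plays.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a vertex \emph{hits} a set if it has at least $\delta j$ neighbours in it. Any subset of $A$ with at least $1.5j$ vertices is hit by all but $(C_1+3)j$ vertices of $A$. For (a), take at least $|Y|/(4j)$ disjoint such subsets of $Y$, and a vertex that hits half of them.

For (b), take a chain in $A$ that cannot be extended. Its length is below $C_1j$. Let $Z_0$ be the set of vertices in two or more of its terms, so that $|Z_0|<C_1j$.

We claim that every threat $Z\subset A$ has at least $1.8j$ vertices in one of $Z_0,Z_1,\dots$. Note that $|Z|\ge1.95j$, so we may assume $|Z\setminus Z_0|\ge j/10$. Fewer than $j^2/1000$ non-edges of $Z$ lie inside no term. So some $v\in Z\setminus Z_0$ is on fewer than $j/50$ of them. The other non-edges of $Z$ at $v$ number at least $1.9j$, and all lie in the unique term containing $v$. This proves the claim.

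It remains to reduce every $Z_i\cap A$ below $1.5j$ vertices. Given any collection of these sets that are still that large, some vertex of $A$ hits all but a fraction $(C_1+3)/C_2$ of them. So Bob can hit each at least once in $1+\log(C_1j+1)/\log(C_2/(C_1+3))$ plays. Each set can be hit at most $C_1/\delta$ times. As $C_2$ is large, the total is at most $s(j)/100$.
\end{proof}

\subsection{The strategy}

In the \emph{main phase}, Bob's turns are grouped into consecutive \emph{windows}. A window starting at level $j$ has $\lfloor s(j)/20\rfloor$ turns. He first follows Lemma \ref{window}(b), and the remaining turns are \emph{free}. At least three quarters of the turns are free, and he plays a vertex of $A$ on every turn. Section 4 will ensure that $A$ contains no $j$-obstruction when the window starts.

The game is also divided into \emph{stages}, across which the windows run without a break. Suppose that the current stage began at level $\ell$, and that $|A|<\ell^{C_3}$ on one of Bob's turns. Then he starts a \emph{collapse}, as in the next lemma.

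\begin{lemma}\label{collapse}
If a collapse starts at level $h\ge\lfloor\eta\ell\rfloor$, Bob can reach a level $h'\ge h/7$ at which either $|A|\le2h'$ or the round is over. He uses only windows starting at levels $h-O(\log\ell)$ or higher.
\end{lemma}

\begin{proof}
Bob continues the windows, playing a vertex of maximum degree in $G[A]$ on free turns. By Lemma \ref{window}(a), within $O(\log\ell)$ turns $|A|$ falls below $C_2$ times the starting level of the current window. From then on he plays vertices of maximum degree until $\Delta(G[A])\le2$.

Let $j$ be the starting level of the last completed window, or $\ell_0$ if there is none. Then $A$ contains no $j$-threat. After at most $C_2/\delta$ more plays, $A$ is a set $Z$ with $\Delta(G[Z])\le\delta j$. The level is then at least $j-s(j)/2$, since $g=o(s(\ell_0))$. Also $|Z|<2.01j$.

Let $Z'$ be the set $A$ when its maximum degree is first at most $2$ on Bob's turn. Between $Z$ and $Z'$, each play by Bob removes at least four vertices, and each by Alice at least one. So the level drops by some $a\le0.4|Z\setminus Z'|$.

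Suppose that $G[Z']$ has at least $j/20$ components of order at most $2$. As $Z$ is not a threat, $|Z'|<2j-s(j)-2a$, which is at most twice the current level. Bob passes and is done.

Otherwise $G[Z']$ contains $\nu\ge(|Z'|-j/10)/5$ disjoint connected triples. Bob pairs up the remaining vertices. Whenever Alice plays in a pair or triple, at most one of its vertices stays available, and he deletes it. She makes at most $(|Z'|-\nu)/2+1$ more plays before the round ends.

In all cases, including an earlier end of the round, the level drops by at most $0.4|Z|+j/100+2\le0.82j$ after $Z$. It therefore stays above $j/6\ge h/7$.
\end{proof}

Bob will \emph{discard} some vertices of $W$, which just means that he stops counting on them. The \emph{survivors} are the undiscarded vertices of $W$ that miss $S$. A \emph{node} is a pair $(S,T)$, with its set of survivors, at the start of a stage. At level $\ell$ there are three types.
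\begin{itemize}
\item \emph{Type 1:} the main phase is running, and $T=A$.
\item \emph{Type 2:} the main phase is over, $T=A$, and $|T|\le2\ell$.
\item \emph{Type 3:} the round is over, and $T$ is a set of at most $2\ell$ imaginary vertices of the colour. On first passing to this type, $T$ consists of the first $2\ell$ of them. Bob continues the game in his head, with imaginary vertices being added to $S$.
\end{itemize}
From a node of level $\ell>M$, a stage runs towards level $\ell'=\lfloor\eta\ell\rfloor$. If it gets there, it is \emph{complete} and gives a node of the same type. Otherwise it is \emph{interrupted}, by a collapse or by the end of the round. It then gives a node of a later type, at level at least $\eta^2\ell$. At most two stages are interrupted.

\emph{A stage of type 1.} Bob is given a set $E$ of at most $\ell^{C_3}/100$ vertices, specified in Section 4. On a free turn, a $K$-set of survivors is \emph{bad} if at least $0.6|A|$ vertices of $A$ miss it. He greedily discards disjoint bad sets, until none is left or he has discarded $\ell$ on this turn. He then plays a uniformly random vertex of $A\setminus E$.

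\emph{A stage of type 2 or 3.} Bob is given fewer than $t$ sets $S_i\subset T$ of size $\ell-\ell'$. Now a $K$-set of survivors is \emph{bad} if at least $1.2\ell$ vertices of $T$ miss it. He discards disjoint bad sets, until none is left or he has discarded $\ell^2$. He pads $T$ with blanks to size $2\ell$ and splits it into pairs. The pairing is uniform among those in which the complement of each $S_i$ contains at least $\ell/10$ pairs. When Alice plays in a pair, he deletes the other vertex if it is available, and otherwise passes. In type 3 he makes Alice's choices himself, in any fixed way.

A stage \emph{overflows} if the limit $\ell$ or $\ell^2$ is reached. Every stage discards at most $K\ell^2$ vertices.

\begin{lemma}\label{stage}
Let $S'$ be the set added to $S$ in a stage from level $\ell$.
\begin{enumerate}[label=(\alph*)]
\item If the stage is complete, then $|S'\setminus E|\ge\ell/5$ in type 1, and $|S'\setminus S_i|\ge0.09\ell$ for all $i$ in types 2 and 3.
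\item Fix a $K$-set $Y$ of survivors. The probability that the stage is completed without overflow and all of $Y$ still survives is at most $e^{-\ell/10^4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A complete stage of type 1 has at least $\ell/5$ free turns, which gives (a). If there is no overflow and $Y$ is intact after the discards on a free turn, then $Y$ is not bad. So Bob's play misses it with probability at most $0.6/0.99$. This gives (b).

In a uniform pairing of $2\ell$ points, a fixed set of $\lceil0.8\ell\rceil$ points contains about $0.16\ell$ pairs on average. By Azuma's inequality, it contains fewer than $\ell/10$ with probability at most $e^{-\ell/3200}$. So Bob's conditioning at most doubles probabilities. A complete stage leaves only $\ell'$ pairs untouched, which gives (a). For (b), apply the estimate to the set of blanks and neighbours of $Y$.
\end{proof}

The game starts with an \emph{opening} down to level $\ell_1$. It is played like a stage of type 1 with $\ell=\ell_0$, except that nothing is discarded, and on free turns Bob plays a vertex with the most neighbours in $A\setminus R$. If it is interrupted above level $\ell_1$, arbitrary pairings bring the level down to $\ell_1$. Thus the \emph{first node} has level between $\eta^2\ell_1$ and $\ell_1$. If it has type 1, then
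\begin{equation}\label{outside}
|T\setminus R|\le2\ell_0.
\end{equation}
This follows from condition (b) of Proposition \ref{finish}, Lemma \ref{window}(a), and $(1-\delta/8)^{\ell_0/5}\le n^{-2\gamma}$.

A node of level $\ell\le M$ is \emph{final}, and Bob passes from then on. In type 1, at most $3\ell$ more vertices join $S$, since $T$ contains no threat for the last completed window. Let $F_c$ be the set of survivors that miss these vertices. In types 2 and 3, let $F_c$ be the set of survivors that miss $T$. In all cases $F_c\subset W_c$.

\section{Keeping survivors}

In this section we prove the following.

\begin{prop}\label{survive}
Whp the forbidden vertices and colours can be chosen, for every $W$, so that Bob can ensure that every window starts without an obstruction and that $|F_c|>K$ for all $c\in\C$.
\end{prop}

A \emph{successor} of a node $(S,T)$ is a pair $(S\cup S',T')$ of a specified type, with $S'\subset T$. Here $T'\subset T\setminus S'$, unless the successor is the first of type 3. We require the size bound on $T'$ in types 2 and 3. If $(S,T)$ has type 1, the real vertices of $T'$ must miss $S'$.

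We define \emph{certificates} for a node of level $\ell$ recursively. A certificate records some vertices and non-edges, has a list of vertex sets called \emph{leaves}, and has an \emph{allowance} $D$. At a final node it has the single leaf $S\cup S'$ and $D=K$. Here $S'$ is any subset of $T$ of size at most $3\ell$ in type 1, and $S'=T$ otherwise. If $\ell>M$, there are three forms.
\begin{enumerate}
\item In type 1, a set $S'\subset T$ and a $j$-obstruction in $T$ whose vertices miss $S'$, where $j=\ell-|S'|\ge\eta^2\ell$. There are no leaves, and $D=0$.
\item A successor of a later type and level at least $\eta^2\ell$, with one of its certificates. The allowance is increased by $K\ell^2$.
\item A sequence of $t$ \emph{entries}. An entry is a successor $(S\cup S_i,T_i)$ of the same type and level $\ell'$, with one of its certificates, whose allowance is increased by $K\ell^2$. We combine the leaves and add the allowances.

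In types 2 and 3 we require $|S_i\setminus S_h|\ge0.09\ell$ for $h<i$. In type 1, let $E_i$ be the set of vertices recorded by earlier entries. We require $|S_i\setminus E_i|\ge\ell/5$, and that the successor's certificate records fewer than $20\ell$ vertices of $E_i$. We also allow \emph{cut entries}. These consist only of such an $S_i$ and $20\ell$ vertices of $E_i$ that miss it.
\end{enumerate}
We record the added sets, and $T'$ or $T_i$ when the successor has type 2 or 3. For a successor of type 1 we record only the vertices its certificate uses. The recorded non-edges are those of the obstructions, and those by which vertices miss the added sets in (1) and in type 1 entries. By induction, for $\ell>M$ there are at most $\ell^{C_3}/100$ recorded vertices and leaves.

A certificate is \emph{valid} if at most $D$ survivors miss at least one leaf. A node is \emph{safe} if it has no valid certificate.

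\begin{lemma}\label{safe}
From a safe node, Bob can ensure that the next node is safe and that the windows in between start without an obstruction. A safe final node gives $|F_c|>K$.
\end{lemma}

\begin{proof}
Form (1) excludes obstructions. A valid certificate of the next node remains valid at the present node after its allowance is increased by $K\ell^2$, since this covers the discards. So form (2) deals with interruptions.

For complete stages, take a sequence of entries, each valid at the present node, that cannot be extended. It has fewer than $t$ terms. In type 1, let $E$ be its set of recorded vertices. Otherwise use its sets $S_i$. By Lemma \ref{stage}(a), an unsafe next node would supply another entry, possibly cut. The last statement is immediate.
\end{proof}

Put $\lambda=\exp(-pq^{2M+1}/(16\delta_0))$, which can be made as small as we wish by the choice of $\delta_0$. A certificate with $b$ leaves has \emph{value} $e^D\lambda^b$. For a node of type 2 or 3, its \emph{weight} is the total value of its certificates. For type 1, the weight is the first moment count of certificates, with vertex factor $q^{-\ell}$ for real vertices and each term multiplied by its value.

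\begin{lemma}\label{weight}
The weights in types 3, 2 and 1 are at most $e^{-\ell^4}$, $e^{-\ell^3}$ and $q^{\Lambda\ell^2}$ respectively.
\end{lemma}

\begin{proof}
At final nodes this follows from the choice of $\lambda$. Let $\ell>M$. In types 2 and 3 there are $e^{O(\ell)}$ successors. So an entry contributes at most $\exp(O(\ell^2)-(\ell')^i)$, with $i=3$ or $4$ respectively, and $t$ entries give the bound. Form (2) in type 2 contributes at most $\exp(O(\ell^2)-(\eta^2\ell)^4)$.

In type 1, form (1) contributes at most $\ell q^{-\ell^2+\Lambda'\eta^4\ell^2}$ by Lemma \ref{count}. Form (2) contributes at most $\exp(O(\ell^2)-(\eta^2\ell)^3)$. Both are below $q^{\Lambda\ell^2}/3$.

Now consider adding an entry in form (3). Choosing $S_i$, from old or new vertices, contributes at most $q^{-2\ell^2}$. A cut entry has at least $4\ell^2$ non-edges between $S_i\setminus E_i$ and $E_i$, none previously recorded. So cut entries contribute at most
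$$q^{-2\ell^2}|E_i|^{20\ell}q^{4\ell^2}\le q^{1.5\ell^2}.$$
In an uncut entry, each new vertex of the successor's certificate misses $S_i$, so has factor $q^{-\ell}q^{|S_i|}=q^{-\ell'}$. The fewer than $20\ell$ old vertices can be specified in $\ell^{O(\ell)}$ ways. Ignoring the pairs among them loses at most $q^{-200\ell^2}$. So uncut entries contribute at most
$$q^{-203\ell^2}e^{K\ell^2}q^{\Lambda(\ell')^2}\le q^{1.5\ell^2}.$$
Hence form (3) contributes at most $q^{t\ell^2}\le q^{\Lambda\ell^2}/3$.
\end{proof}

\begin{lemma}\label{value}
Fix a certificate for a first node, and at least $pn/4$ vertices whose edges to its leaves are unexposed. The probability that at most $D$ of them miss at least one leaf is at most its value.
\end{lemma}

\begin{proof}
Suppose that two leaves $P,P'$ come from different entries $i,h$ at a node of level $\ell$. Then $|S_h\setminus S_i|\ge0.09\ell$, while $P$ has at most $3\ell'$ vertices beyond $S\cup S_i$. So $|P'\setminus P|\ge\ell/20$. Given that a vertex misses $P$, it therefore misses another leaf with probability at most $\sum_{\ell>M}\ell^{C_3}q^{\ell/20}\le1/2$.

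Leaves have at most $\ell_0+2M$ vertices, so a vertex misses some leaf with probability at least $bq^{\ell_0+2M}/2$. The number $Z$ of such vertices is binomial, with mean at least $bpq^{2M+1}/(8\delta_0)$. Finally, $\mathbb P(Z\le D)\le e^D\mathbb Ee^{-Z}\le e^{D-\mathbb EZ/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{survive}]
By Lemma \ref{safe}, it suffices to make all first nodes safe. Consider all certificates for possible first nodes of all colours. In type 1, by \eqref{outside}, we include only those recording at most $2\ell_0$ real vertices outside $R$. The \emph{rows} of such a certificate are its recorded vertices and the vertices of $S$.

Let $\Sigma$ be their total value, which depends only on the edges between outer vertices. In type 1, specifying the colour, $S$ and the vertices outside $R$ costs at most $q^{-4\ell_0^2}$. There are $n^{O(\log n)}$ first nodes of the other types. So Lemma \ref{weight} gives $\mathbb E\Sigma\le q^{\ell_0^2}$. Whp $\Sigma\le q^{\ell_0^2/2}$, and we condition on such a graph on the outer vertices.

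Given $W$, start with $B=\emptyset$. While possible, choose a certificate that is valid for $W$ and whose rows avoid $B$. Expose the pairs between its set $S$ and $N(x)$. Also expose the pairs between its other rows and the vertices of $N(x)$ that miss $S$. This determines its validity. Add $S$ to $B$, along with every row having more than $\sqrt n$ exposed pairs.

At each step, all but $o(n)$ vertices of $W$ have no exposed pair with the current rows. So Lemma \ref{value} applies. Summing over sequences of certificates, the process lasts $N=\lceil n/\log^{3/2}n\rceil$ steps with probability at most $\Sigma^N=o(2^{-n})$. Thus whp it stops earlier for every $W$.

By (v), at most $n^{0.2}$ vertices miss each chosen $S$. So at the end
$$|B|\le N\ell_0+N(\log n)^{O(1)}n^{0.2}/\sqrt n=o(n).$$
Forbid the real vertices of $B$, and the colours owning an imaginary vertex of $B$. Every certificate at a first node of a colour in $\C$ then has its rows outside $B$, and so is not valid.
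\end{proof}

\section{Distinct representatives}

It remains to show that the sets $F_c$ do not pile up in a small set. Fix $U\subset N(x)\setminus X$ with $1\le u=|U|\le n/\sqrt{\log n}$, and call its vertices \emph{marked}. Let $\sigma=u/n$. Bob's strategy does not depend on $U$.

\begin{prop}\label{spread}
Whp, every such $U$ has a set $B_U$ of fewer than $u/10$ outer or imaginary vertices with the following property. In the game for any colour $c$, against any opponent, the probability that $S$ always avoids $B_U$ and $F_c\subset U$ is at most $\sigma^{20}$.
\end{prop}

Put $\ell_u=\lfloor\frac1{100}\log_{1/q}(1/\sigma)\rfloor$, and call a node \emph{low} if its level is at most $\ell_u$. We follow the game until a stage from a low node is completed. As at most two stages are interrupted, all stages up to then start at levels $\ell\ge\eta^6\ell_u$. We consider only nodes at these levels, which tend to infinity with $n$.

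By (v), both $\sigma^{-100}$ and the number of vertices missing $S$ are at most $q^{-C_4\ell}$, for an absolute constant $C_4$. Condition on the edges between outer vertices.

There are two kinds of \emph{flaw} at a node $(S,T)$. Their vertices in $N(x)$ are called \emph{columns}, and must miss $S$.
\begin{itemize}
\item A \emph{crowd}, defined only at low nodes, is a set of $\ell^4$ marked columns.
\item An \emph{excess} in type 1 consists of $\ell$ disjoint $K$-sets of columns, a set $Q\subset T$ of size $\ell^2$, and $0.6\ell^3$ pairs of a vertex of $Q$ and a $K$-set that it misses. In types 2 and 3, it consists of $\ell^2$ disjoint $K$-sets, each missed by $1.2\ell$ specified vertices of $T$.
\end{itemize}
An overflow gives an excess whose columns are survivors. In type 1, this follows by choosing $Q$ at random from $A$.

For each kind separately, a \emph{witness} at a node is one of the following.
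\begin{enumerate}
\item A flaw at that node.
\item A witness at a successor of a later type and level at least $\eta^2\ell$.
\item If the node is not low, a sequence of $100\eta^{-3}$ witnesses at successors of the same type and level $\ell'$, each sharing fewer than $K$ columns with the earlier ones. Shared columns are struck out of the later witness.
\end{enumerate}
A witness has $\ell^{O(1)}$ columns, each occurring once. The \emph{rows} of a crowd witness are the vertices of $S$ and of all the sets added to it in the recursion.

We count witnesses by first moment. A column with $e$ prescribed non-edges has factor $uq^e$ in a crowd witness, and $nq^e$ in an excess witness. For crowd witnesses we include an extra factor $\sigma^{-100}$ for each row outside $S$.

\begin{lemma}\label{witness}
At a node of type $i$, this count is at most $\exp(-\kappa_i\ell^3)$, where $\kappa_i=(2\eta^{-6})^{i-1}$.
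\end{lemma}

\begin{proof}
At a low node, a marked column has factor at most $\sigma q^{-\ell}/\delta_0\le1/e$. So crowds contribute at most $e^{-\ell^4}$. Excesses contribute at most
$$q^{-C_4\ell^3}(q^{-\ell}/\delta_0)^{K\ell}2^{\ell^3}q^{0.6K\ell^3}\quad\text{or}\quad\big((q^{-\ell}/\delta_0)^K4^\ell q^{1.2K\ell}\big)^{\ell^2},$$
according to the type. As $q^K\le e^{-C_0}$, both are at most $\exp(-2\kappa_3\ell^3)$ when $C_0$ is large.

Choosing a successor costs $e^{O(\ell^2)}$, including the extra factors. For a successor of type 1, we may take the new set $T$ as large as possible. Hence form (2) contributes at most $\exp(O(\ell^2)-2\kappa_i\ell^3)$.

Every column has factor at least $\sigma q^{\ell^2}$, so striking out fewer than $K$ columns costs $e^{O(\ell^2)}$. Each term of form (3) thus contributes at most $\exp(O(\ell^2)-\kappa_i(\ell')^3)$. Multiplying over the terms gives the result.
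\end{proof}

\begin{proof}[Proof of Proposition \ref{spread}]
First nodes have level $\Omega(\log n)$. Taking $T$ maximal in type 1, there are $n^{O(\log n)}$ of them. By Lemma \ref{witness}, the total count of witnesses at first nodes is at most $n^{-3}$, even with factors $\sigma^{-100}$ for the rows in $S$. So whp there is no excess witness at any first node, for any $u$.

For each $U$, take a maximal family of crowd witnesses at first nodes with disjoint sets of rows. Let $B_U$ be the set of all their rows. Such witnesses use disjoint sets of pairs, so their probabilities multiply. Thus
$$\mathbb P(|B_U|\ge u/10)\le\sigma^{10u}\sum_{j\ge1}n^{-3j}.$$
There are at most $(e/\sigma)^u$ sets $U$ of size $u$. So whp $|B_U|<u/10$ for all $U$.

Call a node \emph{clean} if it has no witness whose columns are all survivors, where we ignore crowd witnesses with a row in $B_U$. Suppose that $S$ avoids $B_U$. Then the first node is clean. A stage from a clean node does not overflow, and by form (2) an interruption leads to a clean node.

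At a clean node that is not low, take for each kind a sequence as in (3) that cannot be extended, using only witnesses of the sort just described. Both sequences have fewer than $100\eta^{-3}$ terms. Let $Y$ be the set of their columns. A complete stage leads to a clean node unless $K$ vertices of $Y$ survive it. By Lemma \ref{stage}(b), this has probability at most $\ell^{O(1)}e^{-\ell/10^4}$.

At a clean low node there are fewer than $\ell^4$ marked survivors. The same bound therefore applies to the event that $K$ of them survive a complete stage.

If none of these events occurs, then $|F_c\cap U|<K<|F_c|$. Their total probability is at most
$$\sum_{\ell\ge\eta^6\ell_u}\ell^{O(1)}e^{-\ell/10^4}\le e^{-\eta^6\ell_u/10^5}\le\sigma^{20}.$$
The last inequality holds if $p_0$ is a small enough absolute constant, because $\ell_u\ge\log(1/\sigma)/(101\log(1/q))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finish}]
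Bob plays the games for all $c\in\C$ with independent random choices. Fix $U$, and say that $c$ \emph{fails} if the event in Proposition \ref{spread} occurs.

For each colour, consider its conditional probability of failure, maximised over all future behaviour of the opponent. Bob's random choices for $c$ do not increase this quantity in expectation. Every other move is an action of the opponent in the game for $c$, and cannot increase it at all. So the product of these quantities over any set of colours is a supermartingale. Hence $h$ given colours all fail with probability at most $\sigma^{20h}$.

If the conclusion is false, some $u\le n/\sqrt{\log n}$ colours have all their sets $F_c$ inside a set $U$ of size $u$. The sets $S$ of different colours are disjoint, so at least $0.9u$ of these colours fail for $U$. The probability of this is at most $\sum_u(en/u)^{2u}(u/n)^{18u}=o(1)$.
\end{proof}

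This completes the proof of Theorem \ref{main}.

\section{Sparse random graphs}

We prove Theorem \ref{sparse}. Let $d=pn$ and fix a small $\epsilon>0$. Whp all degrees are $(1+o(1))d$, and all pairs have $o(d)$ common neighbours.

\begin{prop}
Whp Bob wins for every $k\le(1-\epsilon)d/2$.
\end{prop}

\begin{proof}
Fix vertices $x,y$, and let $V_x=N(x)\setminus N[y]$ and $V_y=N(y)\setminus N[x]$. A \emph{task} is a pair $(c,z)$, with $z\in\{x,y\}$, such that $c$ appears neither on $z$ nor in $V_z$. Bob performs it by using $c$ in $V_z$.

Let $C=\lceil4/\epsilon\rceil$. If Alice has just used a colour for the $C$th or $2C$th time, and it has a task, he performs that task. Otherwise he performs any task, if possible in the set $V_z$ where she has just played.

He finishes within $2k$ turns. While $V_z$ has a task, at most $2k+2k/C+1\le(1-\epsilon/2)d$ of its vertices are played. A colour with a task is used at most $2C+1$ times, so it is illegal on only $o(d)$ unplayed vertices of $V_z$. Thus all his moves are legal. Both $x$ and $y$ end the round full, and one of them is still full on his first turn of round two.
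\end{proof}

\begin{prop}
Whp Alice wins with $k=\lceil(1/2+\epsilon)d\rceil$ colours.
\end{prop}

Alice combines a potential of Erd\H{o}s--Selfridge type \cite{es} with a rule of playing the most constrained vertex. The analysis of that rule by successive thresholds follows the idea in \cite{bfs}.

A \emph{palette} is a set of $\lceil\epsilon d/10\rceil$ colours. The \emph{room} of $v$ is the number of palette colours absent from $N[v]$. Put $\theta=\epsilon/10$ and $a=\epsilon^2e^{-21/\epsilon}/200$. Choose $\alpha>0$ small, and then $C$ large. By Appendix A, whp:
\begin{enumerate}[label=(\roman*),start=6]
\item For every palette and partial colouring, at most $\alpha^2n$ vertices have room below $ad$.
\item If $\log n\le s\le2\alpha n$, then fewer than $\theta s/20$ vertices have at least $f(s)=d\sqrt{s/n}+C$ neighbours in any given set of at most $s$ vertices.
\end{enumerate}

\begin{proof}
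Alice ensures that at the start of each round, every $N[v]$ contains at most $(1+\epsilon)d/2$ colours. Given this, a random palette whp leaves every vertex room at least $ad$. She fixes such a palette, and uses only its colours during the round.

Let $a_v$ and $b_v$ count the vertices of $N[v]$ played in this round by Alice and Bob. Put
$$\phi_v=(1+\theta)^{b_v}\Big(1-\frac{\theta}{1-\theta}\Big)^{a_v}.$$
On each turn, with probability $\theta$, Alice \emph{rescues} an unplayed vertex of least room by playing it. Otherwise she plays an unplayed $w$ maximising $\sum_{v\in N[w]}\phi_v$.

Her move lowers $\sum_v\phi_v$ in expectation by at least $\theta$ times this maximum, and Bob's reply raises it by at most that much. So with probability $1-o(1)$ the sum stays below $n^2$. Then $b_v\le(1+3\theta)a_v+o(d)$ for all $v$. At the end of the round, $N[v]$ has at most $(1/2+\theta+\epsilon/10+o(1))d$ colours, as required.

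It remains to show that unplayed vertices always have positive room. With probability $1-o(1)$, every interval of $s\ge C\log n$ moves contains at least $\theta s/4$ rescues. Assume this, and suppose that an unplayed vertex first has room $0$ at time $\tau$. Put $s_i=\lceil\alpha n2^{-i}\rceil$, $h_0=ad$ and $h_{i+1}=h_i-f(s_i)$. At time $t_0=\max(0,\tau-s_0)$, all but $\alpha^2n$ vertices have room at least $h_0$, and all do if $t_0=0$.

While $s_i\ge2C\log n$, we find a time $t_{i+1}\ge\tau-s_{i+1}$ at which every unplayed vertex has room at least $h_{i+1}$. If $t_i\ge\tau-s_{i+1}$, take $t_{i+1}=t_i$. Otherwise, by (vii), fewer than $\theta s_i/10$ vertices are unplayed with room below $h_{i+1}$ at any point between $t_i$ and $\tau$. The last $s_{i+1}$ moves contain at least $\theta s_i/8$ rescues. So one of them picks a vertex of room at least $h_{i+1}$, and we take the time just before it.

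At the last index, $s_i=O(\log n)$. So at time $\tau$ every unplayed vertex has room at least $h_i-s_i\ge(a-5\sqrt\alpha)d-O(\log n)>0$, a contradiction.
\end{proof}

\appendix
\section{Proofs of the structural results}

\begin{proof}[Proof of (i)--(vii)]
We use Chernoff's inequality and union bounds. Properties (i) and (v) are immediate, as $q^g=n^{-o(1)}$ and there are $n^{O(\log n)}$ sets to consider.

For (ii), we may assume $|Y|=\lceil n^\gamma\rceil$. There are $\exp(n^{\gamma+o(1)})$ choices of $Y$ and the disjoint sets. Ignore the vertices of $Y$ in these sets. Each choice then has probability at most $\exp(-n^{1.1\gamma-o(1)})$.

For (iii), fix a colouring and a set $Y$ of $\lceil\log^2n\rceil$ vertices outside $X$. At least $pn/7$ colour classes have size at most $6/p$ and avoid $X\cup Y$. Each vertex of $Y$ misses each of these classes independently, with probability at least $q^{6/p}$. So fewer than $c_1n|Y|$ of these events occur with probability $\exp(-\Omega(n\log^2n))$. There are only $\exp(O(n\log n))$ choices.

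For (iv), there are $\exp(n^{1/2+o(1)})$ families. A given vertex misses no member with probability at most $\exp(-n^{0.4})$, so $\sqrt n$ vertices do so with probability at most $n^{\sqrt n}\exp(-n^{0.9})$.

For (vi), fix a palette, a colouring and a set $Y$ of $\lceil\alpha^2n\rceil$ vertices. There are $\exp(O(n\log d))$ choices. At least $\epsilon d/20$ palette colours are used at most $20/(\epsilon p)$ times. A vertex of $Y$ has no neighbour of such a colour outside $Y$ with probability at least $e^{-21/\epsilon}$, and these events are independent. So at least $3ad|Y|$ of them occur, except with probability $\exp(-\Omega(dn))$. Whp every such $Y$ spans at most $ad|Y|/2$ edges. Its average room is then at least $2ad-1$.

For (vii), put $h=\lceil\theta s/20\rceil$ and $f=f(s)$. There are at most $(en/s)^{2s}$ choices of an $s$-set and an $h$-set. They are joined by at least $fh/2$ edges with probability at most
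$$(2esp/f)^{fh/2}\le(s/n)^{fh/8}\le(s/n)^{4s}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
We may take $\mu=q^{-j}j^{1/1000}$. By \eqref{delta}, choosing the edges at one vertex of a threat, and allowing for the missing non-edges, costs at most $q^{-j/10^6}$. So threats of size $z=\lceil2.01j\rceil$ contribute at most $\mu^zq^{\binom z2-zj/10^6}\le q^{j^2/200}$.

For the other threats, let $z=|Z|$ and $b=|Z\setminus Z'|$. The graph $G[Z']$ has $e^{O(j)}$ possible isomorphism types, at most $z$ edges, and at least $\lfloor j/40\rfloor!$ automorphisms. We have $z(z-2j)/2\ge j(z-2j)$ and $z-2j\ge0.2b-s(j)$. So these threats contribute at most
$$e^{O(j)}j^{-j/40}j^{0.003j}q^{-js(j)}\sum_{b\ge0}q^{(0.2-10^{-6})bj}\le e^{O(j)}j^{-0.012j}\le q^j/2.$$

Next consider extending a chain by a threat with $a$ old vertices and $y$ new ones. The chain has $O(j^2)$ vertices. If $a\le j$, ignore the pairs of old vertices. The extension then contributes at most
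$$q^jj^{O(a)}\mu^{-a}q^{-\binom a2}\le q^{j+aj/3}.$$
If $a>j$, the threat has at least $\max(j^2/1000,\,1.45jy)$ non-edges not already prescribed. The extension then contributes at most
$$j^{O(j)}\sum_yq^{-jy-3j^2/10^6+\max(j^2/1000,\,1.45jy)}\le q^{j^2/4000}.$$
In both cases this is at most $q^{j(1+a)/12000}$. So chains of length $N$ contribute at most $2^Nq^{jN/12000}$, and we sum over $N\ge C_1j$.

Finally, the pairs $P,Q$ contribute at most
$$\mu^{|P|}\big(\mu q^{|P|-j/10^6}\big)^{|Q|}\le q^{(0.4C_1-2)j^2}.$$
As $C_1$ is large in terms of $\Lambda'$, the lemma follows.
\end{proof}

\end{document}
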